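\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{mainclly}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\chain}{\rightsquigarrow}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Int}{int}

\title[Non-shadowableness of flows with hyperbolic singularities]{A Short Proof of the Non-Shadowableness of Flows With Hyperbolic Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC codes: 37C10, 37C50. Keywords: flows, chain-recurrence, attached singularities, shadowing property, rescaled-shadowing property.}

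\begin{document}

\begin{abstract}
Arbieto, L\'opez, Rego and S\'anchez proved that a chain-recurrent set of a $C^1$-flow cannot have the shadowing property if it contains an attached hyperbolic singularity whose homoclinic loops make boundedly many returns. This covers singularities of stable or unstable index one. We give a short proof, in which shadowing is applied to a single pseudo-orbit found by connectedness. For the rescaled-shadowing property, another short argument replaces their cross-section construction and removes every assumption on the index and on the loops.
\end{abstract}

\maketitle

\section{Introduction}

A flow has the shadowing property when every sequence of orbit segments joined by small jumps is followed closely by a true orbit. Hyperbolic basic sets have this property, and so do structurally stable flows \cite{Py}.

The situation changes when regular orbits accumulate on a singularity. M. Komuro \cite{K} found that shadowing fails for geometric Lorenz attractors. X. Wen and L. Wen \cite{WW} ruled it out for all non-trivial singular hyperbolic chain-transitive sets with a singularity. A. Arbieto, A. M. L\'opez, E. Rego and Y. S\'anchez \cite{ALRS} then obtained an obstruction which needs hyperbolicity only at the singularity, together with a bound on its homoclinic loops. They also treated the rescaled-shadowing property, which comes from \cite{JNY}. S. Murakami \cite{Mu} later showed, by an example on $S^4$, that for ordinary shadowing the bound cannot be omitted. Further restrictions that shadowing imposes on recurrent sets, in terms of entropy and on surfaces, are given by S. Jain, P. Oprocha and E. Rego in \cite{JOR}.

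In this note we give simpler proofs of all four main results of \cite{ALRS}, and we strengthen the last one. Apart from elementary topology, we use only the Hartman--Grobman theorem. The statements, and a comparison with the earlier proofs, are in the next section.

\section{Statement of the Results}\label{statements}

Let $M$ be a connected Riemannian manifold, compact or not, with distance $d$. Let $X$ be a complete $C^1$-vector field on $M$, with flow $X_t$ and set of singularities $\Sing(X)$. Points outside $\Sing(X)$ are \emph{regular}. We write $O(x)$ for the orbit of $x$, and $\Lambda$ always denotes a closed invariant set. A singularity is \emph{attached} to $\Lambda$ if it is a limit of regular points of $\Lambda$.

A \emph{$\de$-pseudo-orbit in $\Lambda$} is a sequence of pairs $(x_i,t_i)$ with $x_i\in\Lambda$ and $t_i\geq1$, whose \emph{jumps} $d(X_{t_i}(x_i),x_{i+1})$ are at most $\de$. A finite one, with points $x_0,\dots,x_n$ and $n\geq1$, is a \emph{$\de$-chain} from $x_0$ to $x_n$. We record it as the word $(x_0,t_0)\cdots(x_{n-1},t_{n-1})$, so that chains with matching ends are concatenated by juxtaposition. The set $\Lambda$ is \emph{chain-recurrent} if for all $x\in\Lambda$ and $\de>0$ there is a $\de$-chain in $\Lambda$ from $x$ to $x$.

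For a pseudo-orbit indexed by $\Z$, put $s_0=0$, $s_{i+1}=s_i+t_i$, and $\xi(t)=X_{t-s_i}(x_i)$ for $t\in[s_i,s_{i+1})$. A point $z$ \emph{$\eps$-shadows} it if there is an increasing homeomorphism $h:\R\to\R$ with $h(0)=0$ such that
\[
d(X_{h(t)}(z),\xi(t))\leq\eps\quad\text{for all }t\in\R.
\]

\begin{definition}
$X$ has the \emph{shadowing property} on $\Lambda$ if for each $\eps>0$ there is $\de>0$ such that all bi-infinite $\de$-pseudo-orbits in $\Lambda$ are $\eps$-shadowed by points of $\Lambda$.
\end{definition}

For a singularity $\sigma$, let $W^s(\sigma)$ and $W^u(\sigma)$ be the sets of points converging to $\sigma$ in the future and in the past, respectively. Let $HL(\sigma)$ be the set of regular points of $W^s(\sigma)\cap W^u(\sigma)$. Their orbits are the \emph{homoclinic loops} of $\sigma$. A neighborhood $V$ of $\sigma$ is \emph{adapted} if
\[
n(p,V,\sigma)=\#\big(O(p)\cap\partial V\big)
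\]
is finite for each $p\in HL(\sigma)$. The singularity is \emph{hyperbolic} if $DX(\sigma)$ has no eigenvalue on the imaginary axis. In this case $s$ and $u$ denote the dimensions of its stable and unstable spaces, and $\sigma$ is \emph{index-one} if $s=1$ or $u=1$.

The next three statements are Theorems A and B and Corollary C of \cite{ALRS}.

\begin{mainthm}\label{A}
Let $\sigma$ be a hyperbolic singularity attached to a chain-recurrent set $\Lambda$. Assume that $p\mapsto n(p,V,\sigma)$ is bounded on $HL(\sigma)$ for each adapted neighborhood $V$. Then $X$ does not have the shadowing property on $\Lambda$.
\end{mainthm}

\begin{mainthm}\label{B}
The shadowing property fails on every chain-recurrent set with an attached index-one hyperbolic singularity.
\end{mainthm}

\begin{mainclly}\label{C}
When $\dim M\leq3$, the shadowing property fails on every chain-recurrent set with an attached hyperbolic singularity.
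\end{mainclly}

The proof in \cite{ALRS} has three stages, each of which applies shadowing. The first shows that $\Lambda$ is non-wandering. The second uses this and the local picture of a saddle to find a true orbit segment that leaves $\sigma$ and comes back, and from it a homoclinic loop. The third shadows many copies of such a segment. We keep the idea of the third stage, which also appears, with two copies of a loop, in \cite[Section 2]{WW}. We discard the first two stages. A chain serves as well as a true segment, and a suitable chain exists simply because orbits are connected. The argument for this is the classical one identifying chain classes with connected components of the chain-recurrent set (see \cite{Co}).

\begin{rmk}
Chain-recurrence is understood with chains inside $\Lambda$, as in the proofs of \cite{ALRS}. Otherwise the statements are false. Indeed, the field $(\sin x\cos y,-\cos x\sin y)$ on the torus preserves area, so all points are chain-recurrent in the torus. The segment $[0,\pi]\times\{0\}$ joins two hyperbolic saddles. It has the shadowing property, being the quotient of the Morse--Smale circle flow $\dot x=\sin x$ by the symmetry $x\mapsto-x$.
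\end{rmk}

The rescaled-shadowing property and $R$-chain-recurrence are obtained by replacing the constants $\eps$ and $\de$ with functions (see Section \ref{noncompact}).

\begin{mainthm}\label{D}
The rescaled-shadowing property fails on every $R$-chain-recurrent set with an attached hyperbolic singularity.
\end{mainthm}

Theorem D of \cite{ALRS} reaches this conclusion under any one of three additional hypotheses: the bound in Theorem \ref{A}, index one, or $\dim M\leq3$. Its proof uses a singular cross-section, a partition into bands and four lemmas. Ours constructs no homoclinic loop. It takes an error function so small along one orbit converging to $\sigma$ that this orbit is the only possible shadow. Pinning down a shadow with a rapidly decaying error function is a known device in topological shadowing; compare the treatment of linear saddles by G. Cousillas \cite{Cou}.

Section \ref{prel} collects the local facts we need. Section \ref{compact} proves Theorems \ref{A} and \ref{B} and Corollary \ref{C}, and Section \ref{noncompact} proves Theorem \ref{D}. Section \ref{discussion} comments on the scope of the arguments.

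\section{Preliminaries}\label{prel}

We write $\overline B_r(x)$ for a closed ball, and $\alpha(x)$, $\omega(x)$ for the limit sets of $x$, which are closed and invariant. We use the Hartman--Grobman theorem combined with the topological classification of hyperbolic linear flows.

\begin{theorem}[{\cite[Chapter 2]{PM}}]
Near a hyperbolic singularity $\sigma$ there are continuous coordinates $(v,w)\in\R^s\times\R^u$, centered at $\sigma$, in which the local flow is $(v,w)\mapsto(e^{-t}v,e^tw)$.
\end{theorem}

Three standard facts can be read off from these coordinates.

\begin{enumerate}
\item[(H1)] \emph{For some $r>0$, the ball $U=\overline B_{2r}(\sigma)$ is compact and contains no whole orbit other than $\{\sigma\}$.} Consequently, a point whose orbit stays in $U$ for all large positive times has $\omega$-limit set $\{\sigma\}$, and so lies in $W^s(\sigma)$. The same holds for negative times and $W^u(\sigma)$.

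\item[(H2)] \emph{Small boxes $V=\{|v|\leq\rho,\ |w|\leq\rho\}$ are adapted.} Indeed, $|v|$ and $|w|$ are strictly monotone along orbits where they are non-zero. So the times at which a loop meets $\partial V$ are isolated, and they form a compact set.

\item[(H3)] \emph{If $\min\{s,u\}\leq1$, then $\sigma$ has at most two homoclinic loops.} Indeed, each loop meets both of the spheres $\{|v|=\rho,\ w=0\}$ and $\{v=0,\ |w|=\rho\}$, and one of these has at most two points.
\end{enumerate}

From now on $r$ and $U$ are as in (H1).

\section{Proof of Theorems A, B and Corollary C}\label{compact}

We first find a chain from $\sigma$ to $\sigma$ that leaves $U$. This step does not involve shadowing.

\begin{lemma}\label{excursion}
Let $\sigma$ be a hyperbolic singularity attached to a chain-recurrent set $\Lambda$. For every $\de>0$, some $\de$-chain in $\Lambda$ from $\sigma$ to $\sigma$ passes through a point $y\notin U$.
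\end{lemma}

\begin{proof}
Write $a\chain b$ if there is a chain in $\Lambda$ from $a$ to $b$ with all jumps strictly less than $\de$, and let
\[
H=\{y\in\Lambda:\ \sigma\chain y\chain\sigma\}.
\]
Every $x\in\Lambda$ satisfies $x\chain x$. The strict inequalities survive small changes of the first and last points of the chain. So $x$ has a neighborhood $W$ in $\Lambda$ with $a\chain b$ for all $a,b\in W$, and if $W$ meets $H$ then $W\subset H$. Hence $H$ is open and closed in $\Lambda$.

Since $H$ is open and contains the attached point $\sigma$, it contains a regular point. By connectedness it contains the whole orbit of that point, and by (H1) this orbit leaves $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Suppose that $X$ has the shadowing property on $\Lambda$. By (H2) there is an adapted neighborhood $V\subset\overline B_r(\sigma)$. Let the integer $N\geq1$ bound $n(\cdot,V,\sigma)$. Choose $0<\eps<r$ with $\overline B_\eps(\sigma)\subset\Int V$, and take the corresponding $\de$. Let $C$ be the $\de$-chain of Lemma \ref{excursion}, and let $z$ be a point that $\eps$-shadows
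\[
\cdots(\sigma,1)(\sigma,1)\,\underbrace{C\,C\cdots C}_{N\text{ times}}\,(\sigma,1)(\sigma,1)\cdots.
\]
The orbit of $z$ comes $\eps$-close to $\sigma,y,\sigma,\dots,y,\sigma$ in this order, with $N$ occurrences of $y$. As $d(y,\sigma)>2r$, it alternates between $\Int V$ and $M\setminus\overline V$, so it meets $\partial V$ at $2N$ different times. It also stays in $\overline B_\eps(\sigma)\subset U$ for all large $|t|$, so $z\in HL(\sigma)$ by (H1). A homoclinic loop is not periodic, and hence different times give different points. Thus $n(z,V,\sigma)\geq2N>N$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B} and Corollary \ref{C}]
In both cases $\min\{s,u\}\leq1$. By (H3) there are at most two homoclinic loops, so $n(\cdot,V,\sigma)$ is bounded for every adapted $V$. Apply Theorem \ref{A}.
\end{proof}

\section{The Non-Compact Case}\label{noncompact}

We recall the definitions used in \cite{ALRS}. Let $C^0_X(M)$ be the set of continuous functions $M\to[0,\infty)$ whose zero set is exactly $\Sing(X)$. For $\de,e\in C^0_X(M)$, define $\de$-pseudo-orbits, $\de$-chains and $e$-shadowing as in Section \ref{statements}, now with the inequalities
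\[
d(X_{t_i}(x_i),x_{i+1})\leq\de(x_i)
\qquad\text{and}\qquad
d(X_{h(t)}(z),\xi(t))\leq e(\xi(t)).
\]

\begin{definition}
The set $\Lambda$ is \emph{$R$-chain-recurrent} if for all $x\in\Lambda$ and $\de\in C^0_X(M)$ there is a $\de$-chain in $\Lambda$ from $x$ to $x$. The field $X$ has the \emph{rescaled-shadowing property} on $\Lambda$ if for each $e\in C^0_X(M)$ there is $\de\in C^0_X(M)$ such that all bi-infinite $\de$-pseudo-orbits in $\Lambda$ are $e$-shadowed by points of $\Lambda$.
\end{definition}

Everything below remains valid, word for word, if jumps are bounded by $\de(X_{t_i}(x_i))$ instead of $\de(x_i)$. We start with a standard fact; compare \cite[Section 2]{WW}.

\begin{lemma}\label{branch}
If a hyperbolic singularity $\sigma$ is attached to $\Lambda$, then $\Lambda$ contains a regular point $q\in W^s(\sigma)\cup W^u(\sigma)$.
\end{lemma}

\begin{proof}
Take regular points $x_n\in\Lambda\cap\Int U$ converging to $\sigma$. By (H1) the orbit of $x_n$ meets $\partial U$. Let $\tau_n$ be a time of least absolute value at which it does. Since $\sigma$ is fixed, $|\tau_n|\to\infty$. Along a subsequence, the $\tau_n$ have constant sign and $X_{\tau_n}(x_n)\to q\in\Lambda\cap\partial U$. One half-orbit of $q$ then lies in $U$, and so it converges to $\sigma$. As $q\neq\sigma$, the point $q$ is regular.
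\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Suppose that $X$ has the rescaled-shadowing property on $\Lambda$, and take $q$ from Lemma \ref{branch}. Assume first that $q\in W^s(\sigma)$, and put $q_n=X_n(q)$ for $n\geq0$.

Fix $\eta>0$. By continuity, choose $0<\eps_n<\eta$ such that
\begin{equation}\label{pin}
d(x,q_n)\leq\eps_n\quad\Longrightarrow\quad d(X_{-n}(x),q)\leq2^{-n},
\end{equation}
and define the Lipschitz function
\[
e(x)=\min\Big\{\tfrac12\,d(x,\Sing(X)),\ \inf_{n\geq0}\big(\eps_n+d(x,q_n)\big)\Big\}.
\]
Since $q_n\to\sigma$, the infimum is positive for $x\neq\sigma$. Thus $e\in C^0_X(M)$, with $e(q_n)\leq\eps_n$ and $e(x)\leq\frac12d(x,\sigma)$. Take the corresponding $\de$ and a $\de$-chain $C$ in $\Lambda$ from $q$ to $q$. Let $z$ be a point that $e$-shadows
\[
\cdots C\,C\,C\,(q_0,1)(q_1,1)(q_2,1)\cdots,
\]
indexed so that $\xi(t)=X_t(q)$ for $t\geq0$.

\smallskip
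\emph{The past of $z$.} A $\de$-chain that reaches a singularity stays there, since $\de$ vanishes at singularities. So the orbit segments of $C$ form a compact set $K$ of regular points. For $t<0$ we have $\xi(t)\in K$, and hence $d(X_{h(t)}(z),\sigma)\geq\frac12d(K,\sigma)>0$. Thus $\sigma\notin\alpha(z)$. Since $\alpha(z)$ is closed and invariant and $q_n\to\sigma$, we also have $q\notin\alpha(z)$.

\smallskip
\emph{The future of $z$.} For $t\geq0$ we have $d(X_{h(t)}(z),\sigma)\leq\frac32d(X_t(q),\sigma)$, so $\omega(z)=\{\sigma\}$. Moreover $d(X_{h(n)}(z),q_n)\leq\eps_n$, so \eqref{pin} gives $X_{h(n)-n}(z)\to q$. As $q$ lies in neither limit set of $z$, the times $h(n)-n$ are bounded. Therefore $q\in O(z)$.

\smallskip
It follows that $\alpha(q)=\alpha(z)$, and so $q\notin\alpha(q)$. On the other hand, at the start of each copy of $C$ the orbit $O(z)=O(q)$ is within $e(q)<\eta$ of $q$. Hence
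\[
\liminf_{t\to-\infty}d(X_t(q),q)\leq\eta.
\]
Since $\eta$ was arbitrary, $q\in\alpha(q)$, a contradiction.

If $q\in W^u(\sigma)$, put $q_n=X_{-n}(q)$, replace $X_{-n}$ by $X_n$ in \eqref{pin}, and shadow $\cdots(q_2,1)(q_1,1)\,C\,C\,C\cdots$. The same argument applies with past and future exchanged.
\end{proof}

\section{Further Discussion}\label{discussion}

Hyperbolicity entered the proof of Theorem \ref{D} only through (H1), and that of Theorem \ref{A} only through (H1) and the choice of $V$. The arguments therefore apply to any continuous flow on a locally compact metric space and any attached singularity satisfying (H1). In that setting Theorem \ref{D} holds unchanged. The proof of Theorem \ref{A} shows that, on a chain-recurrent set with the shadowing property, homoclinic loops cross the boundary of any sufficiently small neighborhood of $\sigma$ arbitrarily many times.

Neither proof uses that the shadow belongs to $\Lambda$. So all four results also hold for the weaker shadowing properties in which the shadow may be any point of $M$.

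It is conjectured in \cite{ALRS} that an attached hyperbolic singularity always prevents shadowing on a chain-recurrent set. Murakami's example \cite{Mu} disproves this, whereas Theorem \ref{D} shows that the rescaled analogue is true in every dimension and for every index. Our pseudo-orbits are infinite, so the question about finite shadowing raised in \cite{ALRS} is not addressed here.

\end{document}
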